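\documentclass[reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ac}{\alpha_\mathrm{c}}
\DeclareMathOperator*{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The six-vertex model in an L-shaped domain]
{Free energy of the six-vertex model in an L-shaped domain
from a loop inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the formula of Colomo and Pronko for the
free energy of the free-fermion six-vertex model in an L-shaped domain.
A discrete loop equation and the inequality between the arithmetic and
geometric means bound the logarithmic derivative of the emptiness
formation probability by the area of a rectangle with a vertex on the
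Arctic ellipse. Integrating this one bound from the two ends of the
interval of weights gives matching upper and lower estimates. No
equilibrium measure, large deviation principle, or orthogonal
polynomials are needed. The estimates hold for every size of the
lattice, and differ by a logarithmic term.
\end{abstract}

\maketitle

\section{Introduction}

The free-fermion six-vertex model with domain wall boundary conditions,
or, equivalently, a random domino tiling of the Aztec diamond
\cite{EKLP-92}, freezes outside the Arctic ellipse \cite{JPS-98}. If a
rectangle is cut from a corner of the lattice, the effect on the free
energy depends on whether the cut reaches the ellipse. Colomo and Pronko
\cite{CP-15} computed the free energy in the resulting L-shaped domain
for all proportions of the rectangle, and found a third-order phase
transition on the ellipse.

The purpose of this paper is to prove their formula by a short argument
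on the finite lattice. We show that the logarithm of the partition
function differs from its predicted value by a monotone function of the
parameter in the weights. The size of this difference is then controlled
by the two extreme values of the parameter, at each of which a single
term of the relevant sum dominates.

The proof starts from the definition of the model. The only result used
without proof is Stirling's formula for a product of factorials.

\subsection{The model}

We follow the notation of \cite{CP-15}. Each edge of the $N\times N$
square lattice carries an arrow, and exactly two arrows enter each
vertex. At the vertices of types $1,2,3,4$ both lines keep their
directions, which are
\[
(\rightarrow,\uparrow),\qquad (\leftarrow,\downarrow),\qquad
(\rightarrow,\downarrow),\qquad (\leftarrow,\uparrow),
\]
respectively. At a vertex of type $5$ the two horizontal arrows enter,
and at a vertex of type $6$ they leave. The weights are
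\begin{equation}\label{weights}
w_1=w_2=\sqrt{\rho(1-\alpha)},\qquad w_3=w_4=\sqrt{\rho\alpha},\qquad
w_5=1,\qquad w_6=\rho,
\end{equation}
with $0<\alpha<1$ and $\rho>0$. Under domain wall boundary conditions,
the external horizontal arrows leave the lattice and the external
vertical ones enter it. The partition function is
$Z_N=\rho^{N(N+1)/2}$, see Appendix~\ref{app}.

Write $N=r+s+q$. The L-shaped domain is what remains after deleting the
vertices common to the top $s$ rows and the leftmost $s+q$ columns, with
the same rule for the external arrows. Its configurations are those of
the square lattice in which all the deleted vertices have type $2$. The
probability $F_{r,s,q}$ of this event is the \emph{emptiness formation
probability}, and the partition function of the L-shaped domain is
\begin{equation}\label{Zrsq}
Z_{r,s,q}=w_2^{-s(s+q)}Z_N F_{r,s,q}.
\end{equation}
Throughout we assume $1\leq s\leq r$ and $s+q\geq 1$. Otherwise either
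nothing is deleted, and $F_{r,s,q}=1$, or $s>r$, and $F_{r,s,q}=0$.

\subsection{Discrete Coulomb gas representation}

For a set of integers $m=\{m_1<\dots<m_s\}$, and an integer $n\geq0$,
let
\[
\Delta(m)=\prod_{j<k}(m_k-m_j),\qquad
\ell(m)=\sum_{j=1}^s m_j-\frac{s(s-1)}{2},\qquad
H(n)=\prod_{j=0}^{n-1}j!.
\]

\begin{proposition}\label{prop-gas}
The emptiness formation probability is
\begin{equation}\label{gas}
F_{r,s,q}=\sum_{0\leq m_1<\dots<m_s\leq r-1}W(m),
\end{equation}
where
\begin{equation}\label{Wm}
W(m)=\frac{H(N)}{H(s)H(N-s)}\,
\frac{\Delta(m)^2}{\prod_{j=1}^s m_j!\,(N-1-m_j)!}\,
\alpha^{\ell(m)}(1-\alpha)^{s(N-s)-\ell(m)}.
\end{equation}
\end{proposition}

The numbers $m_j$ are the positions of the upward arrows below the $s$th
row, and $W(m)$ is their law. This is the Krawtchouk ensemble, which
Johansson \cite{J-02} identified in the Aztec diamond. We include a
derivation in Appendix~\ref{app}.

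\subsection{Thermodynamics: the main result}

Let $s+q=[xN]$ and $s=[yN]$, where $(x,y)$ is a fixed point of the
triangle
\[
\mathcal{T}=\{(x,y):\ x>0,\ y>0,\ x+y\leq1\},
\]
and define
\begin{equation}\label{phidef}
\varphi(x,y)=-\lim_{N\to\infty}\frac{1}{N^2}\log F_{r,s,q}.
\end{equation}
On the sides $xy=0$ the limit is trivially zero. By \eqref{Zrsq}, the
free energy per site $f$ of the L-shaped domain satisfies
$(1-xy)f=-\log\sqrt\rho+xy\log w_2+\varphi$.

Set
\begin{equation}\label{ach}
\ac=\Big(\sqrt{(1-x)(1-y)}-\sqrt{xy}\Big)^2,\qquad
h=\sqrt{\frac{xy}{(1-x)(1-y)}}.
\end{equation}
For a given $\alpha$, the condition $\ac(x,y)=\alpha$ describes the arc
\begin{equation}\label{arc}
\sqrt{y}=\sqrt{(1-\alpha)(1-x)}-\sqrt{\alpha x}
\end{equation}
of the Arctic ellipse. It divides $\mathcal{T}$ into the region
$\mathcal{D}_\mathrm{I}=\{\alpha\leq\ac\}$, adjacent to the origin, and
the region $\mathcal{D}_\mathrm{II}=\{\alpha>\ac\}$.

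Introduce five linear functions of a variable $\eta$,
\begin{gather*}
P_1=x+(1-x)\eta,\qquad P_2=y+(1-y)\eta,\\
P_3=y+(1-x)\eta,\qquad P_4=x+(1-y)\eta,\qquad L=P_3+P_4,
\end{gather*}
and let
\begin{align}\label{chi}
\chi(\eta)&=-xy\log\eta+\frac{(1-x-y)^2}{2}\log(1-\eta)
+\frac12\log(1+\eta)\notag\\
&\quad+x(1-x)\log P_1+y(1-y)\log P_2\notag\\
&\quad-(1-x)y\log P_3-x(1-y)\log P_4+\frac{(x-y)^2}{2}\log L.
\end{align}
The second term is absent when $x+y=1$. We shall see in
Proposition~\ref{prop-point} that the equation
\begin{equation}\label{eta-eq}
\alpha=a(\eta),\qquad
a(\eta):=\frac{(1-\eta)^2P_3P_4}{(1+\eta)^2P_1P_2},
\end{equation}
has exactly one root $\eta\in[0,1]$. With this root, define
\begin{equation}\label{sigma}
\sigma(x,y;\alpha)=
\begin{cases}
0 & (x,y)\in\mathcal{D}_\mathrm{I},\\
\chi(\eta)-\chi(h) & (x,y)\in\mathcal{D}_\mathrm{II}.
\end{cases}
\end{equation}

\begin{theorem}[Colomo and Pronko]\label{Th1}
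For all $(x,y)\in\mathcal{T}$ and $\alpha\in(0,1)$ the limit
\eqref{phidef} exists, and $\varphi(x,y)=\sigma(x,y;\alpha)$.
\end{theorem}

This is the main theorem of \cite{CP-15}, where the difference
$\chi(\eta)-\chi(h)$ is written out term by term, and the symmetry of the
model is used to take $x\geq y$. We deduce it from the following
estimate.

\begin{theorem}\label{Th2}
There is an absolute constant $C$ such that for all $r,s,q$ as above and
all $\alpha\in(0,1)$,
\begin{equation}\label{bounds}
0\leq-\log F_{r,s,q}
-N^2\sigma\Big(\frac{s+q}{N},\frac{s}{N};\alpha\Big)
\leq\frac{1}{12}\log s+C.
\end{equation}
Moreover, the middle expression is a nondecreasing function of $\alpha$.
\end{theorem}

\subsection{Discussion}

The derivation in \cite{CP-15} starts from a Meixner gas with a hard
wall \cite{P-13}. The same gas describes geometric last passage
percolation, and Johansson \cite{J-00} had proved for it the existence
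of the limit \eqref{phidef} and its vanishing in
$\mathcal{D}_\mathrm{I}$. Colomo and Pronko determine the constrained
equilibrium measure in four regimes, solve the equations for the
end-points of its band, and integrate its first moment over $\alpha$.

Other routes have been found since. Kitaev and Pronko \cite{KP-16}
obtained the asymptotic expansion for $q=0$ from the sixth Painlev\'e
equation. Byun, Charlier, Moreillon, and Simm \cite{BCMS-25} reached the
constant term of the expansion through a duality with the Jacobi unitary
ensemble. After this duality, the leading term can also be obtained from
a large deviation principle and a continuous equilibrium problem, see
\cite{RKC-12,WZ-26}. Precise asymptotics for tilings of L-shaped Aztec
domains are given by Charlier and Claeys \cite{CC-25}. The expansions in
\cite{KP-16,BCMS-25} are finer than \eqref{bounds} in their ranges of
validity, and they show that the coefficient $1/12$ cannot be lowered.

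Several ingredients below are borrowed. The variable $\eta$, the
function $\chi$ and its value at $h$, and the plan of differentiating in
$\alpha$ and using the cases $\alpha=0,1$, come from \cite{CP-15}. The
identities we need are all proved here. The loop equation of
Section~\ref{sec-loop} is an instance of Nekrasov's equation
\cite{N-16}, in the form given by Borodin, Gorin, and Guionnet
\cite[Theorem~4.1]{BGG-17}, see also \cite{BGG-26}. Combining loop
equations with positivity is the idea of the matrix model bootstrap
\cite{AK-17,L-20}.

What we add is that a single positivity inequality suffices. The loop
equation has only one unknown coefficient, the derivative of
$\log F_{r,s,q}$, and the inequality of the means bounds it from one
side. The opposite bound needs no separate argument, because the total
loss over $0<\alpha<1$ can be computed and is only $O(\log N)$. This
replaces both the passage to an equilibrium problem and the solution of
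that problem.

\section{The loop inequality}\label{sec-loop}

We first derive an exact identity for the gas \eqref{gas}, and then turn
it into an inequality. Until the last step of the proof, $r,s,q$ are
fixed, and
\[
x=\frac{s+q}{N}=1-\frac rN,\qquad y=\frac sN,\qquad F=F_{r,s,q}.
\]

\subsection{The loop equation}

Let $\langle\,\cdot\,\rangle$ be the average over the configurations in
\eqref{gas}, with the probabilities $W(m)/F$. Define
\begin{equation}\label{Edef}
E:=-\alpha(1-\alpha)\,\partial_\alpha\log F
=\alpha s(N-s)-\langle\ell\rangle,
\end{equation}
where the second equality follows by differentiating \eqref{Wm}, and let
\[
A_m(z)=\prod_{j=1}^s\frac{z-m_j-1}{z-m_j}.
\]

\begin{proposition}\label{prop-loop}
The following identity of rational functions holds:
\begin{equation}\label{loop}
\left\langle(1-\alpha)zA_m(z)+\frac{\alpha(N-z)}{A_m(z)}\right\rangle
=(1-2\alpha)z+\alpha N-s+\frac{E}{z-r}.
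\end{equation}
\end{proposition}

Indeed, the finite poles of the left-hand side are simple and belong to
$\{0,1,\dots,r\}$. The pole at $0$ is removed by the factor $z$. Let
$1\leq t\leq r-1$. The function $A_m$ has a pole at $t$ when $t\in m$
and $t-1\notin m$, while $1/A_{m'}$ has one when $t-1\in m'$ and
$t\notin m'$. Moving a particle from $t$ to $t-1$ is a bijection
$m\mapsto m'$ between these two families. For such a pair let
$\Pi=\prod_{k\in m\cap m'}(t-k)/(t-1-k)$. Then
\[
\res_{z=t}A_m=-\frac1\Pi,\qquad
\res_{z=t}\frac{1}{A_{m'}}=\Pi,\qquad
\frac{W(m)}{W(m')}=\frac{\alpha(N-t)}{(1-\alpha)t}\,\Pi^2,
\]
so the two contributions to the residue at $t$ cancel. The only possible
finite pole is therefore at $z=r$. Finally, as $z\to\infty$,
\[
A_m(z)=1-\frac sz-\frac{\ell(m)}{z^2}+O(z^{-3}),\qquad
\frac1{A_m(z)}=1+\frac sz+\frac{\ell(m)+s^2}{z^2}+O(z^{-3}).
\]
By \eqref{Edef}, the left-hand side of \eqref{loop} equals
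$(1-2\alpha)z+\alpha N-s+E/z+O(z^{-2})$. This fixes both its polynomial
part and its residue at $r$, and proves \eqref{loop}.

\subsection{The Arctic ellipse}

To the right of the wall, both terms in the average in \eqref{loop} are
positive, and their product does not depend on $m$. This has the
following consequence.

\begin{proposition}\label{prop-ineq}
One has $E\geq0$, and for every $u\in(0,x)$,
\begin{equation}\label{ineq}
E\geq N^2(x-u)(y-v),\qquad
v=\Big(\sqrt{(1-\alpha)(1-u)}-\sqrt{\alpha u}\Big)^2.
\end{equation}
\end{proposition}

To see this, take $z=N(1-u)$, so that $r<z<N$. Since $m_j+1\leq r$, we
have $A_m(z)>0$. By the inequality between the arithmetic and geometric
means, the left-hand side of \eqref{loop} is at least
$2\sqrt{\alpha(1-\alpha)z(N-z)}$. Hence
\[
\frac{E}{z-r}\geq s-\Big(\sqrt{(1-\alpha)z}-\sqrt{\alpha(N-z)}\Big)^2
=N(y-v).
\]
As $z-r=N(x-u)$, this is \eqref{ineq}. Letting $u\to x$ gives $E\geq0$.

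Comparison with \eqref{arc} shows that $(u,v)$ is a point of the Arctic
ellipse. For $v<y$, the product $(x-u)(y-v)$ is the area of the
rectangle with opposite vertices $(x,y)$ and $(u,v)$.

\section{The free energy}

We evaluate $F$ at the two ends of the interval of $\alpha$, choose a
point $(u,v)$ for which the area in \eqref{ineq} equals
$\alpha(1-\alpha)\partial_\alpha\sigma$, and compare.

\subsection{The limiting cases}

As $\alpha\to0$, the only surviving term in \eqref{gas} is the one with
$m=\{0,\dots,s-1\}$. As $\alpha\to1$, the dominant term is the one with
the largest $\ell(m)$, namely $m=\{r-s,\dots,r-1\}$, where
$\ell(m)=s(r-s)$. In both cases $\Delta(m)=H(s)$, and \eqref{Wm} gives
\begin{equation}\label{Flimits}
\lim_{\alpha\to0}F=1,\qquad
\lim_{\alpha\to1}\frac{F}{(1-\alpha)^{s(s+q)}}
=M:=\frac{H(s)H(s+q)H(r-s)H(N)}{H(2s+q)H(r)H(r+q)}.
\end{equation}

Let $g(t)=\frac12t^2\log t$, with $g(0)=0$. Stirling's formula for the
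Barnes function \cite[Sect.~5.17]{DLMF} implies that, uniformly over the
integers $n\geq0$,
\[
\log H(n)=g(n)-\frac34n^2+\frac n2\log2\pi-\frac1{12}\log(n+1)+O(1).
\]
The arguments of $H$ in the numerator of $M$ have the same sum, and the
same sum of squares, as those in the denominator. Therefore
\[
-\log M=N^2\psi
+\frac1{12}\log\frac{(s+1)(s+q+1)(r-s+1)(N+1)}{(2s+q+1)(r+1)(r+q+1)}+O(1),
\]
where
\begin{equation}\label{psi}
\psi=g(x+y)+g(1-x)+g(1-y)-g(x)-g(y)-g(1-x-y).
\end{equation}
The fraction under the logarithm is at most $s+1$, because
$r-s+1\leq r+1$ and $(2s+q+1)(r+q+1)=(s+q+1)(N+1)+s(r-s)$. Thus, with an
absolute constant $C$,
\begin{equation}\label{Mbound}
-\log M-N^2\psi\leq\frac1{12}\log s+C.
\end{equation}

\subsection{The point on the ellipse}

In this subsection and the next, $(x,y)$ is any point of $\mathcal{T}$.
The functions $P_1,\dots,P_4$ are positive for $\eta\in[0,1]$ and satisfy
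\begin{equation}\label{Pid}
P_3+\eta P_4=(1+\eta)P_2,\qquad P_4+\eta P_3=(1+\eta)P_1.
\end{equation}
Multiplying these relations gives
$(1+\eta)^2P_1P_2=(1-\eta)^2P_3P_4+\eta L^2$, that is,
\begin{equation}\label{oneminusa}
1-a(\eta)=\frac{\eta L^2}{(1+\eta)^2P_1P_2}.
\end{equation}
We choose
\begin{equation}\label{uv}
u=\frac{\eta P_4}{P_3+\eta P_4},\qquad
v=\frac{\eta P_3}{P_4+\eta P_3}.
\end{equation}
This choice is suggested by asking that the area in \eqref{ineq} be
stationary along the ellipse, but no optimality property will be used.
With
\begin{equation}\label{Ddef}
D:=xy-(1-x)(1-y)\eta^2=xP_3-(1-x)\eta P_4=yP_4-(1-y)\eta P_3,
\end{equation}
we have
\begin{equation}\label{xu}
x-u=\frac{D}{(1+\eta)P_2},\qquad y-v=\frac{D}{(1+\eta)P_1}.
\end{equation}

\begin{proposition}\label{prop-point}
The function $a(\eta)$ decreases from $1$ to $0$ on $[0,1]$, with $a'<0$
on $(0,1)$, and $a(h)=\ac$. If $\ac<\alpha<1$ and $\eta$ is the root of
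\eqref{eta-eq}, then $0<u<x$ and
\begin{equation}\label{onarc}
\sqrt v=\sqrt{(1-\alpha)(1-u)}-\sqrt{\alpha u}.
\end{equation}
\end{proposition}

For the proof, note that \eqref{Pid} and \eqref{uv} give
\begin{equation}\label{sqrta}
\sqrt{a(\eta)}=\sqrt{(1-u)(1-v)}-\sqrt{uv}.
\end{equation}
The functions $\eta/P_3$, $\eta/P_4$, $P_3$, $P_4$ have positive
derivatives. Hence so do $u/(1-u)=\eta P_4/P_3$ and
$v/(1-v)=\eta P_3/P_4$, and \eqref{sqrta} shows that $a'<0$ on $(0,1)$.
Clearly $a(0)=1$ and $a(1)=0$. At $\eta=h\in(0,1]$ we have $D=0$, so
$(u,v)=(x,y)$ and $a(h)=\ac$. If $\ac<\alpha<1$, it follows that
$0<\eta<h$, whence $0<u<x$. Finally, by \eqref{eta-eq} and
\eqref{oneminusa}, the right-hand side of \eqref{onarc} is
\[
\sqrt{\frac{\eta P_3}{(1+\eta)P_1}}\cdot\frac{L-(1-\eta)P_4}{(1+\eta)P_2}.
\]
By \eqref{Pid}, the first factor is $\sqrt v$ and the second is $1$.
This proves the proposition.

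\subsection{The function $\sigma$}

Denote the area of the chosen rectangle by
\[
R=(x-u)(y-v)=\frac{D^2}{(1+\eta)^2P_1P_2}.
\]

\begin{proposition}\label{prop-der}
For $\ac<\alpha<1$ one has $\alpha(1-\alpha)\,\partial_\alpha\sigma=R$.
\end{proposition}

We have to show that
\begin{equation}\label{chiprime}
\chi'=\frac{R\,a'}{a(1-a)},
\end{equation}
where the prime is the derivative in $\eta$. Both sides are rational in
$x,y,\eta$, so we may assume that the eight linear functions under the
logarithms in \eqref{chi} have distinct zeros. We compare the poles in
$\eta$.

The right-hand side of \eqref{chiprime} is $R$ times the logarithmic
derivative of
\[
\frac{a}{1-a}=\frac{(1-\eta)^2P_3P_4}{\eta L^2}.
\]
Since $R$ is bounded at infinity, this product vanishes there. At the
zero of a factor that enters $a/(1-a)$ with exponent $k$, the function
$R$ is regular, and the product has at most a simple pole, with residue
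$kR$. From \eqref{uv} we find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{zero of} & k & (u,v) & kR\\ \hline
\eta & -1 & (0,0) & -xy\\
1-\eta & 2 & \big(\frac{1+x-y}{2},\frac{1-x+y}{2}\big)
 & \frac12(1-x-y)^2\\
P_3 & 1 & (1,0) & -(1-x)y\\
P_4 & 1 & (0,1) & -x(1-y)\\
L & -2 & \big(\frac{x+y}{2},\frac{x+y}{2}\big) & \frac12(x-y)^2
\end{array}
\]

The other possible poles are the zeros of $1+\eta$, $P_1$, and $P_2$.
There $a$ has poles of orders $2$, $1$, and $1$, so $a'/(1-a)$ has simple
poles with residues $2$, $1$, and $1$. At each of these points,
\eqref{Pid} and \eqref{Ddef} give either $D=P_3=-\eta P_4$ or
$D=P_4=-\eta P_3$. In both cases $D^2=-\eta P_3P_4$, and so
\[
\frac Ra=\frac{D^2}{(1-\eta)^2P_3P_4}=-\frac{\eta}{(1-\eta)^2}.
\]
The values of this expression at $\eta=-1$, $-x/(1-x)$, and $-y/(1-y)$
are $1/4$, $x(1-x)$, and $y(1-y)$. The three residues are therefore
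$1/2$, $x(1-x)$, and $y(1-y)$.

The eight residues just found are the coefficients of the logarithms in
\eqref{chi}. Thus the two sides of \eqref{chiprime} have the same
principal parts and vanish at infinity, and so they coincide.

\begin{proposition}\label{prop-ends}
The function $\sigma$ is continuous on $\mathcal{T}\times(0,1)$, and
\begin{equation}\label{sigmalimits}
\lim_{\alpha\to0}\sigma=0,\qquad
\lim_{\alpha\to1}\big[\sigma+xy\log(1-\alpha)\big]=\psi.
\end{equation}
\end{proposition}

We first compute $\chi(h)$. Write $\bar x=1-x$, $\bar y=1-y$, and
\[
K=\sqrt{x\bar y}+\sqrt{\bar xy},\qquad
J_\pm=\sqrt{\bar x\bar y}\pm\sqrt{xy},
\]
so that $J_+J_-=1-x-y$ and $KJ_+=\sqrt{x\bar x}+\sqrt{y\bar y}$. At
$\eta=h$,
\begin{gather*}
1\pm h=\frac{J_\pm}{\sqrt{\bar x\bar y}},\qquad
P_1=K\sqrt{\frac{x}{\bar y}},\qquad P_2=K\sqrt{\frac{y}{\bar x}},\\
P_3=KJ_+\sqrt{\frac{y}{\bar y}},\qquad
P_4=KJ_+\sqrt{\frac{x}{\bar x}},\qquad
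L=\frac{K^2J_+}{\sqrt{\bar x\bar y}}.
\end{gather*}
On substitution in \eqref{chi}, $\log K$ drops out, each of $\log J_\pm$
acquires the coefficient $(1-x-y)^2/2$, and $\log t$ acquires the
coefficient $-t^2/2$ for $t=x,y,\bar x,\bar y$. Hence
\begin{equation}\label{chih}
\chi(h)=g(1-x-y)-g(x)-g(y)-g(1-x)-g(1-y).
\end{equation}

By Proposition~\ref{prop-point}, in both regions
$\sigma=\chi(\min\{\eta,h\})-\chi(h)$. The root $\eta\in(0,1)$ of
\eqref{eta-eq} is simple, so it depends continuously on $(x,y,\alpha)$.
Together with \eqref{chih}, this shows that $\sigma$ is continuous.

As $\alpha\to0$ we have $\eta\to1$, so $\min\{\eta,h\}\to h$. The
function $\chi$ is continuous at $h$, also when $h=1$, because then
$x+y=1$ and the term with $\log(1-\eta)$ is absent. This gives the first
limit. As $\alpha\to1$ we have $\eta\to0$, and
$1-\alpha\sim\eta(x+y)^2/(xy)$ by \eqref{oneminusa}. Therefore
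\[
\chi(\eta)+xy\log(1-\alpha)\to g(x+y)-2g(x)-2g(y).
\]
Subtracting \eqref{chih} gives \eqref{psi}, and the proposition is
proved.

\subsection{Proof of the theorems}

Return to $x=(s+q)/N$ and $y=s/N$, and consider the continuous function
\[
G(\alpha)=-\log F-N^2\sigma(x,y;\alpha),\qquad 0<\alpha<1.
\]
For $\alpha<\ac$, Proposition~\ref{prop-ineq} gives
$\alpha(1-\alpha)G'(\alpha)=E\geq0$. For $\alpha>\ac$,
Proposition~\ref{prop-point} allows us to use the point \eqref{uv} in
\eqref{ineq}, and Proposition~\ref{prop-der} then gives
\[
\alpha(1-\alpha)G'(\alpha)=E-N^2R\geq0.
\]
So $G$ is nondecreasing. Since $N^2xy=s(s+q)$, relations
\eqref{Flimits}, \eqref{sigmalimits}, and \eqref{Mbound} yield
\[
0=G(0^+)\leq G(\alpha)\leq G(1^-)=-\log M-N^2\psi\leq\frac1{12}\log s+C.
\]
This proves Theorem~\ref{Th2}.

Now fix $(x,y)\in\mathcal{T}$. For large $N$ the point
$([xN]/N,[yN]/N)$ lies in $\mathcal{T}$, and it tends to $(x,y)$.
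Dividing \eqref{bounds} by $N^2$ and using the continuity of $\sigma$,
we obtain Theorem~\ref{Th1}.

\begin{remark}
Proposition~\ref{prop-der} also explains the order of the phase
transition. For $x+y<1$, both sides of the rectangle vanish linearly as
$\alpha\to\ac^+$, by \eqref{xu}. Hence $\varphi$ is asymptotic to a
positive multiple of $(\alpha-\ac)^3$.
\end{remark}

\appendix
\section{The Coulomb gas: A direct derivation}\label{app}

Here we prove Proposition~\ref{prop-gas}. The argument is a weighted
version of the classical summation over monotone triangles, cf.\
\cite{EKLP-92}.

Number the columns $0,\dots,N-1$ from right to left, and call an upward
arrow a particle. Consider one row. By the ice rule, the number of
particles below it minus the number above it, counted in the columns
$0,\dots,t$, is $0$ or $1$ according as the horizontal arrow to the left
of column $t$ points right or left. So the $j$th row from the top has
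$j$ particles $m$ below it and $j-1$ particles $n$ above it, with
\[
m_1\leq n_1\leq m_2\leq\dots\leq n_{j-1}\leq m_j,
\]
and each such pair $(n,m)$ determines the row. The vertex in column
$n_i$ has type $1$ if $n_i=m_i$, type $4$ if $n_i=m_{i+1}$, and type $5$
otherwise. A column $t$ without particles has type $3$ if $t<m_1$ or
$n_i<t<m_{i+1}$ for some $i$, and type $2$ if $t>m_j$ or $m_i<t<n_i$ for
some $i$.

Let $\nu_k$ count the vertices of type $k$ in the row, and let
$\delta=\ell(m)-\ell(n)$. The description above gives
\[
\nu_3=\delta+\nu_4,\qquad \nu_2=N-2j+1-\delta+\nu_1,\qquad \nu_6=\nu_5+1.
\]
The weight of the row is therefore
\[
\rho^{(N+1)/2}\alpha^{\delta/2}(1-\alpha)^{(N-2j+1-\delta)/2}
\prod_{i=1}^{j-1}\kappa_i(n_i),
\]
where $\kappa_i(t)=(1-\alpha)\mathbf{1}_{m_i\leq t<m_{i+1}}
+\alpha\mathbf{1}_{m_i<t\leq m_{i+1}}$.

For $k\geq1$ choose a polynomial $p_k(t)=t^k/k+\cdots$ such that
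$p_k(t+1)-p_k(t)=(1-\alpha)t^{k-1}+\alpha(t+1)^{k-1}$. Then
$\sum_t\kappa_i(t)t^{k-1}=p_k(m_{i+1})-p_k(m_i)$. Since
$\Delta(n)=\det[n_i^{k-1}]$ vanishes when two of the $n_i$ coincide, we
may sum over the $n_i$ independently, which gives
\[
\sum_n\Delta(n)\prod_{i=1}^{j-1}\kappa_i(n_i)
=\det_{1\leq i,k\leq j-1}\big[p_k(m_{i+1})-p_k(m_i)\big]
=\frac{\Delta(m)}{(j-1)!}.
\]
For the last equality, subtract consecutive rows in the $j\times j$
determinant with rows $(1,p_1(m_i),\dots,p_{j-1}(m_i))$. By induction on
$j$, the top $j$ rows, with the particles $m$ below them, have total
weight
\begin{equation}\label{top}
T_j(m)=\rho^{j(N+1)/2}\alpha^{\ell(m)/2}
(1-\alpha)^{(j(N-j)-\ell(m))/2}\,\frac{\Delta(m)}{H(j)}.
\end{equation}
The case $j=N$ gives $Z_N=\rho^{N(N+1)/2}$.

A rotation by $180^\circ$ preserves the weights and the boundary
conditions. So if $m$ is the set of particles below the $s$th row, the
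remaining rows have total weight $T_{N-s}(m^*)$, where
$m^*=\{N-1-t:\ 0\leq t\leq N-1,\ t\notin m\}$. We have
$\ell(m^*)=\ell(m)$, since $\ell$ counts the pairs formed by a particle
and an empty column to its right. Moreover,
\[
\Delta(m^*)=\frac{H(N)\,\Delta(m)}{\prod_{j=1}^s m_j!\,(N-1-m_j)!}.
\]
Indeed, if $X$ is the product of the distances between the particles and
the empty columns, then $H(N)=\Delta(m)\Delta(m^*)X$, while the
denominator equals $\Delta(m)^2X$. Hence the probability of $m$ is
$T_s(m)T_{N-s}(m^*)/Z_N=W(m)$.

Finally, the deleted rectangle occupies the columns $r,\dots,N-1$ of the
top $s$ rows. If all its vertices have type $2$, then $m_s\leq r-1$.
Conversely, if $m_s\leq r-1$, then by interlacing the particles in the
higher rows also lie in the columns $0,\dots,r-1$, and every vertex to
the left of them has type $2$. This proves \eqref{gas}.

\begin{thebibliography}{99}

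\bibitem{EKLP-92}
N.~Elkies, G.~Kuperberg, M.~Larsen, and J.~Propp,
\emph{Alternating-sign matrices and domino tilings},
J. Algebraic Combin. \textbf{1} (1992), 111--132, 219--234.

\bibitem{JPS-98}
W.~Jockusch, J.~Propp, and P.~Shor,
\emph{Random domino tilings and the arctic circle theorem},
arXiv:math/9801068.

\bibitem{CP-15}
F.~Colomo and A.~G.~Pronko,
\emph{Thermodynamics of the six-vertex model in an L-shaped domain},
Commun. Math. Phys. \textbf{339} (2015), 699--728.

\bibitem{J-02}
K.~Johansson,
\emph{Non-intersecting paths, random tilings and random matrices},
Probab. Theory Related Fields \textbf{123} (2002), 225--280.

\bibitem{P-13}
A.~G.~Pronko,
\emph{On the emptiness formation probability in the free-fermion
six-vertex model with domain wall boundary conditions},
J. Math. Sci. \textbf{192} (2013), 101--116.

\bibitem{J-00}
K.~Johansson,
\emph{Shape fluctuations and random matrices},
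Commun. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{KP-16}
A.~V.~Kitaev and A.~G.~Pronko,
\emph{Emptiness formation probability of the six-vertex model and the
sixth Painlev\'e equation},
Commun. Math. Phys. \textbf{345} (2016), 305--354.

\bibitem{BCMS-25}
S.-S.~Byun, C.~Charlier, P.~Moreillon, and N.~Simm,
\emph{Precise large deviations in geometric last passage percolation},
arXiv:2510.17470.

\bibitem{RKC-12}
H.~M.~Ramli, E.~Katzav, and I.~P\'erez Castillo,
\emph{Spectral properties of the Jacobi ensembles via the Coulomb gas
approach},
J. Phys. A \textbf{45} (2012), 465005.

\bibitem{WZ-26}
S.~Wang and Q.~Zeng,
\emph{Lower tail large deviations of the extreme eigenvalue of
$\beta$-ensembles},
arXiv:2611.41242.

\bibitem{CC-25}
C.~Charlier and T.~Claeys,
\emph{Asymptotics for the number of domino tilings of L-shaped Aztec
domains},
arXiv:2512.20388.

\bibitem{N-16}
N.~Nekrasov,
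\emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger
equations and $qq$-characters},
J. High Energy Phys. (2016), no.~3, 181.

\bibitem{BGG-17}
A.~Borodin, V.~Gorin, and A.~Guionnet,
\emph{Gaussian asymptotics of discrete $\beta$-ensembles},
Publ. Math. IH\'ES \textbf{125} (2017), 1--78.

\bibitem{BGG-26}
G.~Borot, V.~Gorin, and A.~Guionnet,
\emph{Macroscopic asymptotics in discrete beta-ensembles and random
tilings},
arXiv:2601.16377.

\bibitem{AK-17}
P.~D.~Anderson and M.~Kruczenski,
\emph{Loop equations and bootstrap methods in the lattice},
Nuclear Phys. B \textbf{921} (2017), 702--726.

\bibitem{L-20}
H.~W.~Lin,
\emph{Bootstraps to strings: solving random matrix models with
positivity},
J. High Energy Phys. (2020), no.~6, 090.

\bibitem{DLMF}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark (eds.),
\emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

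\end{thebibliography}

\end{document}
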